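\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Adm}{Adm}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\epsilon}
\def\ve{\varepsilon}
\def\k{\kappa}
\def\l{\lambda}
\def\o{\omega}
\def\s{\sigma}
\def\vs{\varsigma}
\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}
\def\SS{\mathbb S}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\tW{\tilde W}
\def\aa{\mathbf a}
\def\fC{\mathfrak C}
\def\cI{\mathcal I}
\def\cK{\mathcal K}

\begin{document}

\title[The maximal acceptable element]{On the admissible representatives of the maximal acceptable element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary $p$-adic group $G$, we determine the elements of the admissible set whose Iwahori double coset meets the maximal element of $B(G,\{\mu\})$. For the simple groups that are not quasi-split, we then list all cocharacters and all parahoric levels for which the maximal Newton stratum is dense.
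\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group over a $p$-adic field $F$. Write $L$ for the completed maximal unramified extension of $F$ and $\s$ for the Frobenius. A geometric conjugacy class $\{\mu\}$ of cocharacters gives rise to two finite posets: the set $B(G,\{\mu\})$ of acceptable $\s$-conjugacy classes of $G(L)$, and the admissible subset $\Adm(\{\mu\})$ of the Iwahori-Weyl group. He and Nie \cite{HN1} proved that the first has a unique maximal element $[b_{\max}]$ and that some element of the second represents it.

Fix a $\s$-stable Iwahori subgroup $\cI$ and a $\s$-stable parahoric subgroup $\cK\supseteq\cI$ of $G(L)$. The set $\cK\Adm(\{\mu\})\cK$ is the group-theoretic model for the special fibre of a Shimura variety. Its irreducible components are the closures of the double cosets $\cK t^\xi\cK$, where $\xi$ runs over the Weyl orbit $W_0\mu$. The theorem of He and Nie thus says that $[b_{\max}]$ is dense in at least one component. We determine in which ones it is dense, and when it is dense in all.

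\begin{thm}\label{main}
(1) For $w\in\Adm(\{\mu\})$, the double coset $\cI w\cI$ meets $[b_{\max}]$ if and only if $w$ lies in the Iwahori-Weyl group of the minimal Levi subgroup and satisfies the inequalities of Theorem \ref{A} (1).

(2) There is an explicit nonempty set of closed Weyl chambers, called balanced and depending only on $G$, such that for $\xi\in W_0\mu$ the double coset $\cI t^\xi\cI$ meets $[b_{\max}]$ if and only if $\xi$ lies in a balanced chamber.

(3) Let $G$ be $F$-simple and not quasi-split, and let $\mu$ be noncentral. Then $[b_{\max}]$ is dense in $\cK\Adm(\{\mu\})\cK$ if and only if each factor of the anisotropic kernel occurs in the list of \S\ref{good} and $(G,\mu,\cK)$ occurs in the list of Theorem \ref{C}.
\end{thm}

For instance, let $G$ be the adjoint group of a division algebra of degree $n$, so that $\s$ moves the origin of the apartment to $\o_m^\vee$ with $m$ prime to $n$. A chamber is an ordering of $\ZZ/n\ZZ$. It is balanced if, for every $i$, any $m$ consecutive residues include at least $\lfloor mi/n\rfloor$ of the first $i$ elements. The class $[b_{\max}]$ is dense exactly in the following cases:
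\begin{itemize}
\item $m=1$ or $m=n-1$;
\item $\mu$ is a combination of $\o_1^\vee$ and $\o_{n-1}^\vee$;
\item $m$ divides $n-1$ and $\mu$ is a combination of $\o_1^\vee$ and $\o_2^\vee$;
\item $n-m$ divides $n-1$ and $\mu$ is a combination of $\o_{n-2}^\vee$ and $\o_{n-1}^\vee$.
\end{itemize}

The existence statement of \cite{HN1} was extended to all acceptable classes by He \cite{He1}. When $[b_{\max}]$ is $\mu$-ordinary, as it always is for quasi-split groups, He and Nie \cite{HN2} described its locus and gave criteria for its density. Our results overlap with theirs in that case, and we do not tabulate the quasi-split groups. The generic Newton point of a given double coset can be computed in the quantum Bruhat graph, by work of Mili\'cevi\'c \cite{Mi} and Schremmer \cite{Sch}. This turns (2) into the problem of finding all minimizers of a weight function on that graph, but does not say what they are. Sadhukhan \cite{Sa} used the graph to compute the dimension of the affine Deligne-Lusztig variety attached to $[b_{\max}]$ under a regularity hypothesis on $\mu$, and pointed out the interest of describing all the double cosets that meet $[b_{\max}]$. No regularity is assumed here.

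\

As in \cite{HN1}, the argument takes place in an extended affine Weyl group. The precise statements are in section 1, and the Appendix translates them back to $G$. In section 2, we describe the balanced chambers. We reduce parts (1) and (2) to the superbasic case in section 3 and prove them in section 4. This also gives the existence of a representative without the Euclidean algorithm of \cite[\S5]{HN1}. In section 5, we split the density problem into two conditions and solve the first one, which concerns division algebras. The second is solved in section 6.

\section{Preliminaries}

\subsection{}\label{1.1} Let $R$ be a reduced root system, $V$ the real span of its coroots and $X_*\subseteq V$ the coweight lattice. Let $W_0$ be the Weyl group. The simple roots $\a_i$, fundamental weights $\o_i$ and fundamental coweights $\o_i^\vee$ are indexed by a set $\SS$, and $\rho=\sum_i\o_i$. Let $\fC$ be the closed dominant chamber, with the dominance order, and let $\bar v\in\fC$ be the dominant conjugate of $v\in V$. For $v\in\fC$ put $I(v)=\{i\in\SS;\<\a_i,v\>\ne0\}$. All chambers are closed. Two vectors lie in a common chamber if and only if no root is positive on one and negative on the other.

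The group $\tW=X_*\rtimes W_0$ acts on $V$ and contains the affine Weyl group $W_a$. Let $\aa\subseteq\fC$ be the alcove at the origin. An affine root is a function $a=\a+k$ on $V$ with $\a\in R$ and $k\in\ZZ$, and its reflection is $s_a(p)=p-a(p)\a^\vee$. We call $a$ positive if it is positive on $\aa$. The Bruhat order on $\tW$ is generated by the relations $u<s_au$, where $a$ is positive on both $\aa$ and $u(\aa)$.

\subsection{}\label{1.2} Let $\s$ be an affine transformation of $V$ of finite order which preserves $\aa$ and normalizes $\tW$. Every such pair $(\tW,\s)$ comes from an inner form of an unramified adjoint group. Let $\vs$ be the linear part of $\s$, and let $\s_0$ be the element of $W_0\vs$ that preserves $\fC$. The letter $c$ always denotes a $\s_0$-orbit in $\SS$, and $\o_c=\sum_{i\in c}\o_i$. We fix a point $p_0\in\aa$ with $\s(p_0)=p_0$.

For $w\in\tW$ and $p\in V$, put
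$$d_w(p)=w\s(p)-p.$$
The Newton vector $\nu_w$ is the average of $d_w(p)$ under the powers of the linear part of $w\s$. It does not depend on $p$, and $\bar\nu_w$ is fixed by $\s_0$. For an affine root $a=\a+k$ we have
\[\tag{a} d_{s_au}(p)=d_u(p)-a(u\s(p))\,\a^\vee,\qquad s_\a(d_{s_au}(p))=d_u(p)+a(p)\,\a^\vee.\]

\subsection{}\label{1.3} Let $\mu\in X_*\cap\fC$, let $\mu^\diamondsuit$ be its $\s_0$-average, and put
$$\Adm(\mu)=\{w\in\tW;\ w\le t^\xi\text{ for some }\xi\in W_0\mu\}.$$
Define $\e_c\in[0,1)$ by $\e_c\equiv-\<\o_c,\s(0)\>\bmod\ZZ$, and put $N_c=\<\o_c,\mu\>-\e_c$.

By \cite[Theorem 1.1 (1), Lemma 2.5 and \S2.5 (a)]{HN1}, the set of acceptable elements $\{\bar\nu_w;\ w\in t^\mu W_a,\ \bar\nu_w\le\mu^\diamondsuit\}$ has a largest element $\nu$, and
\[\tag{a} N_c\le\<\o_c,\nu\>\le\<\o_c,\mu\>,\quad\text{with }N_c=\<\o_c,\nu\>\text{ if }c\subseteq I(\nu).\]
Every $u\in\Adm(\mu)$ satisfies $\bar\nu_u\le\nu$, by Mazur's inequality \cite[Theorem A]{He1}. The set we want to describe is
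$$\Adm^{\max}(\mu)=\{w\in\Adm(\mu);\ \bar\nu_u=\nu\text{ for some }u\le w\}.$$

We also need the following result of Viehmann and He; see \cite[Corollary 5.6]{Vi} and \cite[Proposition 2.1, Theorem 0.1 and Lemma 3.1]{He2}. Let $w^{*k}$ be the Demazure product of $w,\s w\s\i,\dots,\s^{k-1}w\s^{1-k}$. Then $\{\bar\nu_u;u\le w\}$ has a largest element $\nu_w^{\rm gen}$, and
\[\tag{b} \<2\rho,\nu_w^{\rm gen}\>=\lim_{k\to\infty}\ell(w^{*k})/k.\]

\subsection{} Let $R_M$ be the set of roots vanishing on the fixed space $V^\vs$. Let $W_M$ be its Weyl group, $\tW_M=X_*\rtimes W_M$, and $\aa_M\subseteq V$ the alcove for $R_M$ that contains $\aa$. A vector $v\in V^\vs$ is {\it generic} if no root outside $R_M$ vanishes on it. We call $x\in W_0$, or the chamber $x\fC$, {\it adapted} if $x\fC$ contains a generic vector. For $w\in\tW_M$ and $x$ adapted, put
$$\phi_c(w,x)=\min_{p\in\bar\aa_M}\<x\o_c,\,w\s(p)-p\>.$$
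By \S\ref{2.1}, this is a minimum over the vertices of a product of simplices. We call $x$, or $x\fC$, {\it balanced} if it is adapted and $\phi_c(1,x)>-1$ for all $c$. Lemma \ref{model} makes this condition explicit, and Lemma \ref{prog} shows that it can be met.

\begin{thm}\label{A}
(1) An element $w\in\Adm(\mu)$ belongs to $\Adm^{\max}(\mu)$ if and only if $w\in\tW_M$ and there is an adapted $x$ with
$$\phi_c(w,x)>\<\o_c,\mu\>-1\quad\text{for all }c.$$

(2) For $\xi\in W_0\mu$, we have $t^\xi\in\Adm^{\max}(\mu)$ if and only if $\xi$ lies in a balanced chamber.
\end{thm}

\subsection{}\label{good} Let $J\subseteq\SS$ be the union of the orbits $c$ with $\e_c\ne0$. A {\it factor} of $J$ is a $\s_0$-orbit of connected components of $J$. We shall see in section 2 that $J$ is the type of $R_M$, and that a factor consists of diagrams of some type $A_{n-1}$. Their nodes can be numbered consecutively by $1,\dots,n-1$ so that the nodes with number $i$ form an orbit $c_i$.

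Put $m=n\e_{c_1}$. Let $E_1,\dots,E_s\subseteq[1,n-1]$ be the nonempty ones among the intersections of $I(\mu)$ with the components of the factor. Reversing the numbering replaces $m$ by $n-m$ and $i$ by $n-i$. We call the factor {\it good} for $\mu$ if, for one of the two numberings, one of the following holds:
\begin{itemize}
\item[(i)] the $E_j$ are pairwise disjoint subsets of $\{1,n-1\}$;
\item[(ii)] $m$ divides $n-1$, $s=1$ and $E_1\subseteq\{1,2\}$;
\item[(iii)] $m=n-1$, and either $s=1$, or $s=2$ and one of $E_1,E_2$ is $\{1\}$.
\end{itemize}

Let $K$ be a $\s$-stable set of simple affine roots whose reflections generate a finite group $W_K$. This group acts on vectors through its linear parts. A vector is {\it $K$-dominant} if the linear parts of the elements of $K$ are nonnegative on it. It is {\it coherent} if it lies in an adapted chamber. We call $(\mu,K)$ {\it dense} if every $W_K$-orbit in $W_0\mu$ contains some $\xi$ with $t^\xi\in\Adm^{\max}(\mu)$.

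\begin{thm}\label{B}
The pair $(\mu,K)$ is dense if and only if every factor of $J$ is good for $\mu$ and every $K$-dominant element of $W_0\mu$ is coherent.
\end{thm}

\subsection{}\label{list} Both conditions can be checked separately on each $\s$-orbit of components of the affine Dynkin diagram. So suppose that there are $r$ components, permuted transitively. Suppose also that $\mu\ne0$ and that $\s^r$ fixes no special node; the latter means that the group is not quasi-split.

Let $Z\neq\emptyset$ be the set of nodes of the first component that are not in $K$. Identify the finite diagrams of the components by $1,\s_0,\dots,\s_0^{r-1}$, and use Bourbaki's numbering. Let $I_1,\dots,I_s$ be the nonempty ones among their intersections with $I(\mu)$, and put $I=\bigcup_jI_j$. A node {\it occurs $t$ times} if it lies in $I_j$ for exactly $t$ indices $j$. Up to symmetries of the finite diagram, there are nine possibilities for the first component and the action of $\s^r$ on it.

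\begin{thm}\label{C}
Every $K$-dominant element of $W_0\mu$ is coherent if and only if the condition given below holds.

\smallskip
{\rm(1) $\tilde A_{n-1}$, a rotation with $d<n$ orbits.} Either $d=1$, or all of the following hold: $I\subseteq\{1,n-1\}$; if both nodes occur, then no two nodes of $Z$ are adjacent; if a node occurs more than once, then $Z$ is a single orbit.

\smallskip
{\rm(2) $\tilde A_{2k-1}$ with $k\ge2$, a reflection without fixed nodes.} The set $Z$ cuts the cycle into arcs. Two of them are stable, with $2h+1$ and $2h'+1$ edges. Let $\b$ be the minimum of $h$, $h'$ and the numbers of edges of the other arcs. Either $s=1$ and $I$ is contained in $[1,\b]$ or in $[2k-\b,2k-1]$; or $I=\{k\}$ and $Z$ consists of two adjacent nodes.

\smallskip
{\rm(3) $\tilde B_n$ with $n\ge3$, the permutation $(0\ 1)$.} Put $k=\min(Z\smallsetminus\{0\})$. We have $I\subseteq[1,k-1]\cup\{n\}$. If $s\ge2$, then $Z$ is a single orbit. If $k<n$, then at most one $I_j$ differs from $\{n\}$.

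\smallskip
{\rm(4) $\tilde D_n$ with $n\ge4$, the permutation $(0\ 1)(n{-}1\ \,n)$.} Put $k=\min(Z\smallsetminus\{0\})$ and $l=n-\max(Z\smallsetminus\{n\})$. We have $I\subseteq[1,\min(k,l)-1]\cup\{n-1,n\}$, and at most one $I_j$ is not contained in $\{n-1,n\}$. If $s\ge2$ or $\{n-1,n\}\subseteq I$, then $Z$ is a single orbit.

\smallskip
{\rm(5) $\tilde C_n$ with $n\ge2$, the map $i\mapsto n-i$.}

{\rm(6) $\tilde D_n$ with $n\ge5$, the map $i\mapsto n-i$.}

{\rm(7) $\tilde D_n$ with $n\ge4$, the map with $0\mapsto n\mapsto1\mapsto n-1\mapsto0$.}

\noindent In these three cases put $Z_0=\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. One of the following holds.
\begin{itemize}
\item[(a)] $I=\{1\}$ and $s=1$; moreover $Z\cap Z_0=\emptyset$ if $n$ is odd, and $1\notin Z$ in case {\rm(7)}.
\item[(b)] $I=\{1\}$, and either $Z=\{0,n\}$ in case {\rm(5)} or {\rm(6)}, or $Z=\{1,n-1\}$ in case {\rm(6)}.
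\item[(c)] $n$ is even, $Z=Z_0$ and $I\subseteq\{1,n-1,n\}$; moreover, in case {\rm(6)}, the node of $\{n-1,n\}\smallsetminus J$ occurs at most once.
\item[(d)] $n$ is odd, $Z=Z_0$, and either $I=\{n\}$ in case {\rm(5)}, or $I\subseteq\{n-1,n\}$ in case {\rm(7)}.
\item[(e)] We are in case {\rm(6)}, $n$ is even, $Z\subseteq[\frac n2-1,\frac n2+1]$, $s=1$ and $I=\{n-1,n\}\cap J$.
\end{itemize}

{\rm(8) $\tilde E_6$, order $3$.} We have $Z=\{4\}$ and $I\subseteq\{1,6\}$.

\smallskip
{\rm(9) $\tilde E_7$, order $2$.} Either $Z=\{2\}$, $I\subseteq\{1,7\}$ and $1$ occurs at most once; or $Z\subseteq\{1,2,4,6\}$, $s=1$ and $I=\{7\}$.
\end{thm}

At Iwahori level, Theorems \ref{B} and \ref{C} read as follows.

\begin{cor}
In the situation of \S\ref{list}, every maximal element of $\Adm(\mu)$ lies above a representative of $\nu$ exactly in these cases:
\begin{itemize}
\item case {\rm(1)} with $d=1$, when the unique factor of $J=\SS$ is good for $\mu$;
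\item $s=1$ and $I=\{i\}$, where $i\in\{1,n-1\}$ in case {\rm(1)}, or $i=n$ in case {\rm(3)}, or $i\in\{n-1,n\}$ in case {\rm(4)}, or $i=1$ and $n$ is even in case {\rm(5)} or {\rm(6)}.
\end{itemize}
\end{cor}

\section{The balanced chambers}

\subsection{}\label{2.1} Let $x$ be adapted, let $v\in x\fC$ be generic, and put $J_x=\SS\smallsetminus I(x\i v)$. The roots $x\a_j$ with $j\in J_x$ form a base of $R_M$. All elements of $W_Mx$ are adapted, and in this way they correspond bijectively to the chambers of $R_M$.

The element $x\i\vs x\in W_0\s_0$ fixes the dominant vector $x\i v$. Hence $\s_0$ fixes it, $J_x$ is $\s_0$-stable and $x\i\vs x\in W_{J_x}\s_0$. For $c\subseteq J_x$, let $\chi_c\in\RR R_M$ be the sum of the fundamental weights of $R_M$ indexed by $c$. For the other orbits put $\chi_c=0$. Then $x\o_c-\chi_c$ is fixed by $W_M$ and by $\vs$. So for $w\in\tW_M$,
\[\tag{a}\<x\o_c,d_w(p)-\nu_w\>=\<\chi_c,d_w(p)-\nu_w\>.\]
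This function of $p$ factors through the quotient $V_M$ of $V$ by the common kernel of $R_M$. By the vertices of $\aa_M$ we mean those of its image in $V_M$. The origin is one of them.

\subsection{}\label{2.2} By \cite[\S3.1 and Lemma 3.1 (3)]{HN1}, $\s$ is superbasic for $\tW_M$. That is, all components of $R_M$ have type $A$, and $\s$ is transitive on the simple affine roots of each orbit of components. Thus $V_M$ is a product of spaces $(\RR^n/\RR(1,\dots,1))^r$, on each of which
$$\s(p^1,\dots,p^r)=(p^2,\dots,p^r,\tau^mp^1),\qquad\tau(p)=(p_n+1,p_1,\dots,p_{n-1}).$$
Here $0<m<n$ and $m$ is prime to $n$. The vertices of the alcove are the points $(\tau^{\k_1}(0),\dots,\tau^{\k_r}(0))$ with $\k_j\in\ZZ$, and $\tau^\k(0)-\tau^{\k-1}(0)$ is the basis vector with index $\k\bmod n$.

On such a space, a chamber of $R_M$ is given by $r$ complete flags $A^j_1\subset\dots\subset A^j_{n-1}$ in $\ZZ/n\ZZ$, where $A_i^j$ indexes the $i$ largest coordinates in the $j$-th component. The $i$-th nodes of the $r$ components form a $\s_0$-orbit $c_i$.

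We view $A\subseteq\ZZ/n\ZZ$ as a periodic subset of $\ZZ$. Put $A(\k,\k']=\#(A\cap(\k,\k'])$ if $\k\le\k'$, and $A(\k,\k']=-A(\k',\k]$ otherwise. A tuple $(A^1,\dots,A^r)$ of $i$-element subsets is {\it balanced} if
\[\tag{a}\sum_{j=1}^rA^j(\k_j,\k_{j+1}]\ge\lfloor mi/n\rfloor\quad\text{for all integers $\k_j$ with }\k_{r+1}=\k_1+m.\]
A {\it window} is a set of $m$ consecutive residues. For $r=1$, (a) says that every window contains at least $\lfloor mi/n\rfloor$ elements of $A^1$. Condition (a) is preserved if we delete an entry, repeat an entry, or pass to $(A^2,\dots,A^r,A^1+m)$. We call a chamber of $R_M$ balanced if all its tuples $(A_i^1,\dots,A_i^r)$ are.

\begin{lem}\label{model}
Let $x$ be adapted.

(1) We have $J_x=J$ and $\e_{c_i}=mi/n-\lfloor mi/n\rfloor$.

(2) The element $x$ is balanced if and only if its chamber of $R_M$ is.

(3) If $w\in\tW_M\cap t^\mu W_a$, then $\phi_c(w,x)\in N_c+\ZZ$. Hence $\phi_c(w,x)>\<\o_c,\mu\>-1$ if and only if $\phi_c(w,x)\ge N_c$.
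\end{lem}

\begin{proof}
Apply \S\ref{2.1} (a) with $w=1$. The function $\<x\o_c,\s(p)-p\>$ vanishes if $c\nsubseteq J_x$. For $c=c_i$, its value at the vertex given by $\k_1,\dots,\k_r$ is
$$\sum_jA_i^j(\k_j,\k_{j+1}]-mi/n.$$
This proves (2). The value at the origin is congruent to $-\e_c$, because $x\o_c-\o_c\in\ZZ R$ and $\s(0)\in X_*$. This proves (1).

For (3), note that $d_w(0)\equiv\mu+\s(0)$ modulo the coroot lattice, so $\<x\o_c,d_w(0)\>\in N_c+\ZZ$. The linear part of $p\mapsto\<x\o_c,d_w(p)\>$ lies in $W_Mx\o_c-x\o_c\subseteq\ZZ R_M$, and the roots of $R_M$ are integral at all vertices.
\end{proof}

A {\it progression} of length $i$ is a set $\{y,y+m,\dots,y+(i-1)m\}$ in $\ZZ/n\ZZ$.

\begin{lem}\label{prog}
A progression of length $i$ meets each window in $\lfloor mi/n\rfloor$ or $\lceil mi/n\rceil$ elements. In particular, balanced chambers exist.
\end{lem}

\begin{proof}
We have $z\in(\k,\k+m]$ if and only if $\k\in[z-m,z)$. As $z$ runs over the progression, the latter intervals tile an interval of length $mi$. That interval contains $\lfloor mi/n\rfloor$ or $\lceil mi/n\rceil$ integers congruent to $\k$. For the last assertion, take the same flag of progressions in all $r$ components.
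\end{proof}

The permutation $\e_{m,n}$ used in \cite[\S5.3]{HN1} corresponds to one such flag of progressions.

\section{Reduction to the superbasic case}

\subsection{} The next statement is a form of the Hodge-Newton decomposition of G\"ortz, He and Nie \cite{GHN}. We give a direct proof with the faces of the Weyl polytope; compare also \cite{Yu}.

\begin{prop}\label{red}
Let $u=u_0<u_1<\dots<u_k=t^\xi$, where $\xi\in W_0\mu$ and $u_{j+1}=s_{a_j}u_j$ for positive affine roots $a_j$. Suppose that $\bar\nu_u=\nu$. Then the linear part $\b_j$ of each $a_j$ lies in $R_M$. Moreover, there is an adapted $x$ with $\xi\in W_Mx\mu$ and $\nu_u\in W_Mx\nu$.
\end{prop}

\begin{proof}
Put $H=J\cup(\SS\smallsetminus I(\nu))$ and $\o=\sum_{i\notin H}\o_i$. We first show:

(a) If a connected component of $H$ is not contained in $J$, then its simple roots vanish on $\mu$ and on $\nu$.

Write $\mu^\diamondsuit-\nu=\sum_ib_i\a_i^\vee$, where $b_i\ge0$ is constant on $\s_0$-orbits. By \S\ref{1.3} (a), $b_i=0$ for $i\notin J$, and $b_i>0$ for $i\in J\cap I(\nu)$. Thus if $i\in H$ and $b_i=0$, then $i\notin I(\nu)$, and
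$$0=\<\a_i,\nu\>=\<\a_i,\mu^\diamondsuit\>+\sum_{j\ne i}b_j\,|\<\a_i,\a_j^\vee\>|.$$
So $\<\a_i,\mu\>=0$, and $b_j=0$ for all neighbours $j$ of $i$. Starting from a node outside $J$, we obtain (a).

Write $\nu_u=y\nu$ with $y\in W_0$, and let $g$ be the linear part of $u\s$. Since $y\i gy\in W_0\s_0$ fixes $\nu$, it lies in $W_H\s_0$. So $g$ fixes $\chi=y\o$, and
$$\<\chi,d_u(p_0)\>=\<\o,\nu\>=\<\o,\mu\>.$$

Let $\Pi$ be the convex hull of $W_0\mu$ and put $d_j=d_{u_j}(p_0)$. By \S\ref{1.2} (a), $d_j$ lies strictly between $d_{j+1}$ and $s_{\b_j}(d_{j+1})$. As $d_k=\xi$, all $d_j$ lie in $\Pi$. We have just seen that $d_0$ lies on the face $\Pi_\chi$ where $\chi$ is maximal, which is the convex hull of $yW_H\mu$. By induction on $j$, all $d_j$ lie on $\Pi_\chi$ and all $\b_j^\vee$ are parallel to it.

In particular the linear part of $u$ fixes $\chi$, and therefore so does $\vs$. Identify $V$ with its dual by an inner product invariant under $W_0$ and $\vs$. The generic vectors are dense in $V^\vs$, so $\chi$ lies in an adapted chamber $x\fC$. Then $x\in yW_H$. By (a), we have $yW_H\mu\subseteq W_Mx\mu$ and $yW_H\nu\subseteq W_Mx\nu$. This gives the assertions on $\xi$ and $\nu_u$. It also shows that $\b_j^\vee\in\RR R_M^\vee$, that is, $\b_j\in R_M$.
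\end{proof}

\section{The superbasic case}

\subsection{} We compare the numbers $\phi_c$ with Newton points, once in each direction.

\begin{lem}\label{cycle}
Let $u\in\tW_M$, and let $x$ be adapted with $\nu_u\in W_Mx\nu$. Then there is $x'\in W_Mx$ such that $\phi_c(u,x')>\<\o_c,\nu\>-1$ for all $c$.
\end{lem}

\begin{proof}
We construct a chamber of $R_M$ on each of the spaces in \S\ref{2.2}. Normalize the $n$ coordinate functions of each component to have sum zero. Let $g$ be the linear part of $u\s$. The map $\g:\ve\mapsto\ve\circ g$ permutes the coordinate functions and permutes the $r$ components cyclically. An ordering $\ve_1,\dots,\ve_n$ of the coordinates of the first component is carried by $\g,\dots,\g^{r-1}$ to the other components. For the resulting chamber,
$$\chi_{c_i}=\hat\ve_1+\dots+\hat\ve_i,\qquad\text{where }\hat\ve=\ve+\g\ve+\dots+\g^{r-1}\ve.$$

List the cycles of $\g^r$ in weakly decreasing order of $\<\ve,\nu_u\>$, and list each cycle as $\ve,\g^r\ve,\g^{2r}\ve,\dots$. The sum of the $\hat\ve$ over a cycle is $\g$-invariant, so the numbers $\<\hat\ve,d_u(p_0)-\nu_u\>$ have sum zero on each cycle. Start each cycle just after a smallest partial sum, as in the classical cycle lemma. Then all partial sums are nonnegative, and so
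$$\<\chi_{c_i},d_u(p_0)-\nu_u\>\ge0.$$

The linear part of $p\mapsto\<\chi_{c_i},d_u(p)\>$ is $\g\chi_{c_i}-\chi_{c_i}$. It telescopes to an expression $\g^{rt}\ve-\ve$, which is zero or a root of $R_M$. Since $p_0$ is an interior point of $\aa_M$, we get $\<\chi_{c_i},d_u(p)-\nu_u\>>-1$ for all $p\in\bar\aa_M$.

Let $x'\in W_Mx$ correspond to this chamber. The chamber contains $\nu_u$, so $\nu_u=x'\nu$. Now apply \S\ref{2.1} (a).
\end{proof}

\begin{lem}\label{dem}
Let $w\in\tW_M\cap\Adm(\mu)$, and let $x$ be adapted with $\phi_c(w,x)\ge N_c$ for all $c$. Then $w\in\Adm^{\max}(\mu)$.
\end{lem}

\begin{proof}
Fix $c$. Consider the affine functions $f$ on $V$ with linear part in $W_Mx\o_c$. Write $f\preceq f'$ if $f'-f$ is a nonnegative integral combination of the constant $1$ and the simple affine roots of $\aa_M$.

Let $a$ be such a simple affine root, with linear part $\a$. Fundamental weights of type $A$ are minuscule, so $f\circ s_a-f\in\{0,\pm a\}$. Let $f*s_a$ be the larger of $f$ and $f\circ s_a$. This operation preserves $\preceq$. Indeed, for $f\preceq f'$ the only case to check is $f*s_a=f+a$ and $f'*s_a=f'$. Then the linear part of $f'-f$ is positive on $\a^\vee$. So $a$ occurs in the expansion of $f'-f$, and $f+a\preceq f'$.

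Write $w\s=s_1\cdots s_l\theta$, where $\theta$ preserves $\aa_M$ and $s_1\cdots s_l$ is a reduced word in the affine Weyl group of $R_M$. Put
$$Df=((f*s_1)*\dots*s_l)\circ\theta.$$
The operator $D$ preserves $\preceq$, commutes with adding constants, and satisfies $Df\succeq f\circ w\s$. Moreover $Df=f\circ u\s$, where $u\s$ is given by a subword. We have $u\le w$ by \S\ref{1.1}, since $\aa\subseteq\aa_M$.

Take $f=x\o_c$. By Lemma \ref{model} (3) and its proof, $f\circ w\s-f-N_c$ takes nonnegative integral values at the vertices of $\aa_M$. In type $A$ the simple affine roots are the barycentric coordinates. Hence $Df\succeq f\circ w\s\succeq f+N_c$, and so $D^kf\succeq f+kN_c$ for all $k$.

Let $k$ be a multiple of the order of $\s$. Then $D^kf=f\circ z$, where $z=(u_1\s)\cdots(u_k\s)$ with all $u_j\le w$. Thus $z\le w^{*k}$. Let $\l_k$ be the dominant conjugate of $w^{*k}(0)$. Then $\overline{z(0)}\le\l_k$, and evaluation at the origin gives
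$$\<\o_c,\l_k\>\ge\<x\o_c,z(0)\>\ge kN_c.$$

This holds for every $c$. By \S\ref{1.3} (a), the $\s_0$-average $\l$ of $\l_k/k$ satisfies $\<\o_i,\l\>\ge\<\o_i,\nu\>$ for $i\in I(\nu)$. For a dominant $\l$, these inequalities imply $\l\ge\nu$, by \cite[Lemma 6.2]{Ch}. Therefore
$$\ell(w^{*k})\ge\<2\rho,\l_k\>-\#R^+\ge k\<2\rho,\nu\>-\#R^+.$$
By \S\ref{1.3} (b), $\<2\rho,\nu_w^{\rm gen}\>\ge\<2\rho,\nu\>$. Since $\nu_w^{\rm gen}\le\nu$, the two are equal.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
The condition in (1) is sufficient by Lemma \ref{model} (3) and Lemma \ref{dem}. So is the condition in (2), because
\[\tag{a}\phi_c(t^{x\mu},x)=\<\o_c,\mu\>+\phi_c(1,x).\]

Conversely, let $u\le w\le t^\xi$ with $\bar\nu_u=\nu$ and $\xi\in W_0\mu$. Choose a chain through $w$ as in Proposition \ref{red}. All its members lie in $\tW_M$. By Lemma \ref{cycle}, we may choose the element $x$ of Proposition \ref{red} so that $\phi_c(u,x)>\<\o_c,\nu\>-1\ge N_c-1$. Then $\phi_c(u,x)\ge N_c$ for all $c$, by Lemma \ref{model} (3).

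We carry these inequalities up the chain. The affine root $a_j$ is nonnegative on $\bar\aa_M$ and on $u_j(\bar\aa_M)$. If $x\i\b_j$ is negative, the first formula in \S\ref{1.2} (a) gives $\phi_c(u_{j+1},x)\ge\phi_c(u_j,x)$ for all $c$. If it is positive, the second gives $\phi_c(u_{j+1},s_{\b_j}x)\ge\phi_c(u_j,x)$ for all $c$. This proves (1).

At the top of the chain we obtain an adapted $x$ with $\xi\in W_Mx\mu$ and $\phi_c(t^\xi,x)\ge N_c$ for all $c$. We now move $x$ towards $\xi$, in the manner of the adjustments in \cite{Sch}. Suppose that $\<x\a_j,\xi\><0$ for some $j\in J$. Then for $p\in\bar\aa_M$,
$$\<x\a_j,d_{t^\xi}(p)\>=\<x\a_j,\xi\>+\<x\a_j,\s(p)-p\>\le-1+1=0.$$
As $xs_j\o_c$ is $x\o_c$ or $x\o_c-x\a_j$, replacing $x$ by $xs_j$ does not decrease any $\phi_c(t^\xi,x)$. After finitely many steps, $\xi$ is dominant for the base $(x\a_j)_{j\in J}$, that is, $\xi=x\mu$. By (a), $x$ is balanced. This proves (2).

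\section{The density criterion}

\subsection{} We first treat the anisotropic kernel.

\begin{prop}\label{div}
Let $x$ be adapted. Every element of $W_Mx\mu$ lies in a balanced chamber of $R_M$ if and only if every factor of $J$ is good for $\mu$.
\end{prop}

We work on one factor, with the notation of \S\ref{good} and \S\ref{2.2}. An element of $W_Mx\mu$ prescribes nested sets $A_i^j$ for $i\in E_j$. The question is whether every prescription extends to balanced complete flags. By the three operations in \S\ref{2.2}, we may discard the components that do not meet $I(\mu)$, and we may permute $E_1,\dots,E_s$ cyclically. A positive answer remains positive when the $E_j$ are made smaller.

\subsection{Proof of sufficiency}
(i) We are given residues $y,z$, and we require $A^1_1=\{y\}$ and $z\notin A^s_{n-1}$, where $s\le2$. If $y\ne z$, grow a progression from $y$ by adding one element at a time at either end, adding $z$ last. Use this flag in each component. If $y=z$, then $s=2$, and we take $A_i^1=\{y,y+m,\dots,y+(i-1)m\}$ and $A_i^2=A_i^1+m$. These flags are balanced by Lemma \ref{prog} and \S\ref{2.2}.

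(ii) Write $n=lm+1$. Then $\lfloor mi/n\rfloor=t$ for $tl<i\le(t+1)l$. Let $A_1=\{y\}$ and $A_2=\{y,z\}$ be prescribed. The complement of $A_2$ is a union of two progressions of total length $lm-1$. So it contains $m-1$ disjoint progressions $Q_1,\dots,Q_{m-1}$ of length $l$. Each of them meets a window at most once, by Lemma \ref{prog}. Order $\ZZ/n\ZZ$ so that it begins with $y,z$ and ends with $Q_1,\dots,Q_{m-1}$. If $i>tl$ and $t\ge1$, the complement of $A_i$ lies in $Q_t\cup\dots\cup Q_{m-1}$. So every window contains at least $t$ elements of $A_i$.

(iii) Here $\lfloor mi/n\rfloor=i-1$, so every single set is balanced. Let a complete flag $(A_i)$ and a residue $z$ be given. Let $y_i\le z$ be the last element of $A_i$ up to $z$, and let $B_i$ be obtained from $A_i$ by replacing $y_i$ with $z$. The $B_i$ form a complete flag with $B_1=\{z\}$. Reading intervals modulo $n$ in the indicator functions, we have
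$$A_i(\k,\k']+B_i(\k',\k+n-1]=i+1_{[y_i,z)}(\k')-1_{A_i}(\k)-1_{(y_i,z]}(\k).$$
This is at least $i-1$, because $A_i$ does not meet $(y_i,z]$. So $(A_i,B_i)$ is balanced.

\subsection{Proof of necessity}
Let $(A,B)$ be a balanced pair of $i$-element sets. Call $\k$ {\it tight} for $A$ if $A(\k-m,\k]=\lfloor mi/n\rfloor$. In that case \S\ref{2.2} (a) gives $B(\k',\k]\ge A(\k',\k]$ for all $\k'$. Hence:

(a) If $\k-1$ and $\k$ are tight for $A$, then $\k\in A$ if and only if $\k\in B$.

\noindent Assume that every prescription extends. Up to reversal there are three cases.

\smallskip
Case (I): {\it $m=n-1$.} We may assume that $s\ge2$ and that the largest element $k$ of $\bigcup_jE_j$ lies in $E_1$. Prescribe $A_k^1=[1,k]$. Then $0,\dots,k-1$ are tight, so $[1,k-1]\subseteq A_k^j$ for all $j$. If some $E_j$ with $j\ge2$ contained $k'\ge2$, we could prescribe $k,k+1\in A^j_{k'}$, and $A_k^j$ would be too large. So $E_j=\{1\}$ for $j\ge2$.

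If $s\ge3$, prescribe $A_1^2=\{k+1\}$ and $A_1^3=\{k\}$. Then $(A^1_k,A^2_k,A_k^3)=(A,B,A)$ with $k\in A\smallsetminus B$. Take $\k_1+m$ tight, $\k_2=k-1$ and $\k_3=k$ in \S\ref{2.2} (a). The left side is $k-2$ and the right side is $k-1$, a contradiction. So (iii) holds.

\smallskip
Case (II): {\it $2\le m\le n-2$ and all $E_j\subseteq\{1,n-1\}$.} If (i) fails, we may assume that $1\in E_1\cap E_j$ with $j\ne1$. Prescribe $A_1^1=\{1\}$ and $A_1^j=\{n\}$. Both $n-1$ and $n$ are tight for $\{1\}$, contradicting (a).

\smallskip
Case (III): {\it $2\le m\le n-2$ and $E_1$ contains some $k\in[2,n-2]$.} Prescribe $A_k^1=[1,k]$. Some window contains only $\max(0,k+m-n)$ of its elements. This number must exceed $mk/n-1$, so
\[\tag{b} mk<n\quad\text{or}\quad(n-m)(n-k)<n.\]
After reversal we may assume that $mk<n$. Put $b=\lceil n/m\rceil$. Then $k<b<n$ and $\lfloor mb/n\rfloor=1$. So the $b$ cyclic gaps of $A_b^1$ are at most $m$, and at least $k-1$ of them equal $1$. Thus $n\le(k-1)+(b-k+1)m$, which gives
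$$(k-1)(m-1)\le bm-n\le m-1.$$
It follows that $k=2$, that $n=lm+1$ with $l=b-1\ge2$, and that
$$A_b^1=\{1,2,2+m,\dots,2+(l-1)m\}.$$

Now $n-m>n/2$, so the second alternative in (b) is impossible for every index in $[2,n-2]$. Hence all $E_j$ lie in $\{1,2,n-1\}$. We have $n-1\notin E_1$, for otherwise we could prescribe $2+m\notin A^1_{n-1}$.

Suppose that $s\ge2$. Since $0$ and $1$ are tight for $A_b^1$, we are forced to have $1\in A_b^2\subseteq A^2_{n-1}$. So $n-1\notin E_2$. Since $n-1$ and $n$ are tight for $A_2^1=\{1,2\}$, we are forced to have $n\notin A_2^2$. So $1,2\notin E_2$. Then $E_2$ is empty, a contradiction. So (ii) holds, and Proposition \ref{div} is proved.

\subsection{Proof of Theorem \ref{B}}\label{pfB}
Let $R_K\subseteq R$ be the root system of $W_K$. The $\vs$-average of a strictly $K$-dominant vector is strictly $K$-dominant. Thus $R_K\cap R_M=\emptyset$, and generic vectors are regular for $R_K$. We claim:

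(a) Let $x\fC$ contain a generic vector $v$, and let $z\in W_K$ be the unique element such that $zv$ is $K$-dominant. Then $zv$ is generic and $zx\fC$ is $K$-dominant. If $x$ is balanced, so is $zx$.

Indeed, by uniqueness the affine map $z$ commutes with $\s$. So it preserves the fixed set $p_0+V^\vs\subseteq\aa_M$ of $\s$, and its linear part preserves $V^\vs$ and $R_M$. Hence it preserves $\aa_M$, and $\phi_c(1,zx)=\phi_c(1,x)$. This proves (a).

By (a) and Theorem \ref{A} (2), the pair $(\mu,K)$ is dense if and only if every $K$-dominant $\xi\in W_0\mu$ lies in a balanced chamber.

Suppose that this holds. Then all these $\xi$ are coherent. Choose $x$ such that $x\fC$ contains a $K$-dominant generic vector. All chambers $x'\fC$ with $x'\in W_Mx$ contain this vector, so all elements of $W_Mx\mu$ are $K$-dominant. By Lemma \ref{model} (2) and Proposition \ref{div}, the factors of $J$ are good.

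Conversely, suppose that the factors are good, and let $\xi=x\mu$ with $x$ adapted. Then $\xi$ lies in a balanced chamber of $R_M$. The corresponding $x'\in W_Mx$ is balanced and satisfies $x'\mu=\xi$.

\section{The coherent coweights}

\subsection{}\label{6.1} It remains to prove Theorem \ref{C}. Identify the $r$ components of $V$ by powers of $\vs$. Generic vectors then have the form $(v,\dots,v)$. From now on $V$, $\vs$ and $K$ refer to the first component and to $\s^r$.

We say that a vector is {\it aligned} with a generic $v$ if the two lie in a common chamber. An element of $W_0\mu$, with nonzero components $\xi^1,\dots,\xi^s$, is coherent if and only if all $\xi^j$ are aligned with one generic $v$.

A {\it ray of type $i$} is an element of $W_0\o_i^\vee$, taken up to a positive scalar. Each $\xi^j$ is a positive combination of rays in one chamber, one of each type in $I_j$. It is aligned with $v$, or $K$-dominant, if and only if these rays are. Any $K$-dominant rays in a common chamber lie in a $K$-dominant chamber. So to exclude a case it suffices to exhibit one incoherent $K$-dominant ray, or two $K$-dominant rays that are not aligned with a common $v$. If the two rays belong to the same $I_j$, they must lie in a common chamber.

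By \S\ref{pfB} (a), a coherent $K$-dominant vector is aligned with a $K$-dominant generic $v$. Every chamber containing such a $v$ is $K$-dominant. Since $\vs$ preserves alignment, we obtain:

(a) If the $K$-dominant rays of type $i$ form one $\vs$-orbit, then they are aligned with every $K$-dominant generic vector.

\subsection{} In type $A$ the coordinates are indexed by the edges of the affine diagram, and $Z$ divides them into arcs. A ray of type $i$ is an $i$-element set $A$ of edges. It is $K$-dominant if it meets each arc in an initial segment. It is aligned with $v$ if it indexes $i$ largest coordinates of $v$.

Case (1). If $d=1$, then $v=0$ and there is nothing to prove. Let $d\ge2$. A generic $v$ is an injective function of the index modulo $d$. So $A$ is coherent if and only if it splits at most one residue class. An interval that starts at the beginning of an arc is $K$-dominant, and it splits two classes if its length lies in $[2,n-2]$. Hence $I\subseteq\{1,n-1\}$.

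The $K$-dominant rays of these types are the $e_y$ with $y$ first in its arc, and the $-e_z$ with $z$ last in its arc. A family of them is aligned with one $v$ if and only if the $y$ lie in one class and the $z$ lie in one different class. All first edges are congruent exactly when $Z$ is a single orbit, and likewise for last edges. We can have $y\equiv z$, even with $y\ne z$, exactly when some arc has a single edge. This gives the stated condition.

Case (2). Index the edges by $\ZZ/2k\ZZ$ so that $\vs e_j=-e_{-j}$. The stable arcs are $[-h,h]$ and $[k-h',k+h']$. The map $\vs$ sends $A$ to the complement of $-A$, and exchanges the types $i$ and $2k-i$.

For $i<k$, the ray $A$ is coherent if and only if $A\cap-A=\emptyset$. This holds for all $K$-dominant $A$ exactly when $i\le\b$. A nested family of such sets is aligned with one $v$. For $i,i'\le\b$, take $K$-dominant $A,A'$ of these types in the two different stable arcs. They are not nested, so they are not aligned with a common $v$. This remains so after applying $\vs$ to either of them, and $A\subseteq\vs A'$. It excludes $s\ge2$, and it excludes that $I$ meets both $[1,\b]$ and $[2k-\b,2k-1]$.

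For $i=k$, coherence means that $A\cap-A$ is $\{0\}$ or $\{k\}$. If there are more than two arcs, then $h+h'+2\le k$, and a $K$-dominant $A$ can contain both $0$ and $k$. If there are two arcs and $h,h'\ge1$, it can contain $[-h,1]$. Otherwise $Z$ consists of two adjacent nodes, $\b=0$, and \S\ref{6.1} (a) applies.

\subsection{} In cases (3)--(7) we use the standard coordinates on $V=\RR^n$. A ray is a vector with entries $0,\pm1$, and its {\it size} is the number of nonzero entries. The size equals the type, except that both types $n-1$ and $n$ have size $n$ in $D_n$.

Let $O$ be the set of indices where the generic vectors vanish. The rays of size $i$ aligned with $v$ are obtained by choosing $i$ coordinates with largest $|v_j|$ and giving them the signs of $v$, the signs on $O$ being free. There is one exception: in $D_n$ with $O=\emptyset$ and $i=n$, the sign of one smallest coordinate may be changed. We call rays of this kind {\it exceptional}. They occur only in case (6) with $n$ even.

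Cases (3) and (4). Here $\vs$ changes the signs on $O=\{1\}$, respectively $O=\{1,n\}$. A $K$-dominant vector satisfies $\xi_k\le\dots\le\xi_2\le-|\xi_1|$, and in case (4) also $\xi_{n-l+1}\ge\dots\ge\xi_{n-1}\ge|\xi_n|$. Rays of size $n$ are coherent, and the other rays are coherent if and only if they vanish on $O$. This gives the condition on $I$, which we now assume. Note that if $\xi,\eta$ are aligned with $v$ and the size of $\xi$ is at most that of $\eta$, then
\[\tag{a}\xi_j\in\{0,\eta_j\}\quad\text{for }j\notin O.\]

Suppose that $Z$ is not a single orbit. Let $k'$ be the next element of $Z$ after $k$. The interval $(k,k']$ avoids $O$, and $W_K$ acts on it by permutations. We can choose $K$-dominant $\xi,\eta$ of any given types such that $\xi$ has an entry $+1$ there and $\eta$ has none. By (a), $s=1$. In case (4), a $K$-dominant conjugate of $\o^\vee_{n-1}+\o^\vee_n$ can have its zero in this interval, and then its two rays violate (a). So $\{n-1,n\}\nsubseteq I$. Conversely, under these conditions $\xi^1$ attains its smallest absolute value at every index of $O$, and so it is coherent.

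Suppose that $Z$ is a single orbit. If $k=n$, then all $K$-dominant vectors are aligned with $(0,-1,\dots,1-n)$. Let $k<n$. Outside $O$, a $K$-dominant vector is nonpositive on $[1,k]$ and nonnegative on $(k,n]$. So the $K$-dominant rays of size $n$ are aligned with every generic $v$ having these signs. Such a $v$ can be chosen to be aligned with the smaller rays of one $\xi^j$. But smaller rays cannot occur in two components: take $\eta$ supported in $[2,k]$ and $\xi$ with support meeting $(k,n]$, and (a) fails.

\subsection{} Cases (5), (6) and (7). Put $j^*=n+1-j$. Then $\vs e_j=-e_{j^*}$, except that $\vs e_n=e_1$ in case (7). The set $O$ consists of the middle index if $n$ is odd, together with $1$ and $n$ in case (7). The other indices form {\it pairs} $\{j,j^*\}$, and $v_{j^*}=-v_j$. A pair is {\it full} for $\xi$ if $\xi_j=-\xi_{j^*}\ne0$. A non-exceptional ray is coherent if and only if either all pairs are full, or its support consists of full pairs and at most one further index, which lies outside $O$.

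\smallskip
{\it Size $1$.} The ray $\pm e_j$ is coherent if and only if $j\notin O$. There is a $K$-dominant one with $j\in O$ exactly when $n$ is odd and $Z_0\subseteq Z$, or $1\in Z$ in case (7). This gives alternative (a). The rays of size $1$ aligned with $v$ form a set $\{e_j,-e_{j^*}\}$. So the node $1$ can occur more than once only if $W_K$ has at most two orbits on $\{\pm e_j\}$. This means that $Z=\{n/2\}$ or that $Z$ is as in alternative (b). In these cases \S\ref{6.1} (a) applies.

\smallskip
{\it Non-exceptional rays of size $i\ge2$.} Suppose that $Z$ contains some $k$ with $n-2k\ge2$. In case (7) we replace $k=0$ by $k=1$. In case (6) we reduce $k=1$ to $k=0$ by changing the signs of $e_1$ and $e_n$, which commutes with $\vs$. Then $\xi_{k+1}+\dots+\xi_{n-k}$ is $W_K$-invariant. Its absolute value is at most $1$ on coherent rays, and at least $2$ on some ray of the given type. Hence we must have $Z=Z_0$.

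Put $k=\lfloor n/2\rfloor$. Now $K$-dominance means that
$$\xi_k\le\dots\le\xi_2\le-|\xi_1|,\qquad\xi_{k^*}\ge\dots\ge\xi_{n-1}\ge|\xi_n|,$$
together with $\xi_1\le0\le\xi_n$ in case (5).

Let $n$ be even. If $2\le i\le n-2$, the numbers of nonzero entries in the two halves can differ by at least $2$, and then the ray is incoherent. The $K$-dominant non-exceptional rays of types $1,n-1,n$ are all aligned with
\[\tag{a}v=(v_1,-2,\dots,-k,k,\dots,2,-v_1),\]
where $v_1=-1$ in case (5), $v_1=\pm1$ in case (6), and $v_1=0$ in case (7).

Let $n$ be odd. If $i<n$, take a $K$-dominant ray with nonzero middle entry and as many zeros as possible in the first half. Some pair is not full, so the ray is incoherent. Let $i=n$. In case (6), both types contain a $K$-dominant ray with $\xi_1=\xi_n$, which is incoherent. In cases (5) and (7), all $K$-dominant rays of size $n$ are aligned with the vector (a) with a zero inserted in the middle. This gives alternative (d), and alternative (c) in cases (5) and (7).

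\smallskip
{\it Exceptional rays.} Here $n\ge6$ is even. Let $q(\xi)$ be the number of pairs with $\xi_j=\xi_{j^*}$. Its parity determines the type, and $\xi$ is coherent if and only if $q(\xi)\le1$. The coherent rays of even type are $\vs$-fixed and those of odd type are not. So the odd type is the one in $J$.

If $0\in Z$, the sum of all entries is $W_K$-invariant. It takes the value $4$ on the even type and $6$ on the odd type, and both values force $q\ge2$. The case $1\in Z$ is symmetric. If $k\in Z$ with $2\le k<n/2$, take a ray equal to $1$ on $(k,n-k]$. Then $q\ge n/2-k$ on its whole $W_K$-orbit. Therefore the even type requires $Z=Z_0$, and the odd type requires $Z\subseteq[\frac n2-1,\frac n2+1]$.

If $Z=Z_0$, the $K$-dominant rays of size $n$ are $(\xi_1,-1,\dots,-1,1,\dots,1,\xi_n)$. The two of odd type are aligned with (a) for either sign of $v_1$. Each of the two of even type is aligned with (a) for $v_1=\xi_1$, and no generic vector is aligned with both. This gives alternative (c) in case (6).

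Finally let $\frac n2-1\in Z\subseteq[\frac n2-1,\frac n2+1]$. In a $K$-dominant ray of size $n$, only the outermost and the innermost pair can have equal entries. So those of odd type are coherent. Take one whose innermost entries are $(1,1)$. Any $v$ aligned with it is smallest in absolute value on the innermost pair, so $v$ is not aligned with $e_{n/2}$. The latter ray is $K$-dominant and shares a chamber with ours. Nor is $v$ aligned with the ray obtained from ours by changing the signs of $\xi_1$ and $\xi_n$. This gives alternative (e).

\subsection{} In cases (8) and (9), $\s_0=1$ and $J$ is $\{1,3,5,6\}$, respectively $\{2,5,7\}$. By \S\ref{2.2}, $\vs$ is a Coxeter element of $W_M$. So a coherent ray $\xi$ of type $i$ satisfies
\[\tag{a}\xi=\vs\xi\ \text{ if }i\notin J,\qquad\xi-\vs\xi\in R_M^\vee\ \text{ if }i\in J.\]
The {\it label} of $\xi$ at a node is the value on $\xi$ of the linear part of its simple affine root.

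Case (8). The orbits of nodes are $\{0,1,6\}$, $\{2,3,5\}$ and $\{4\}$. By \S\ref{pfB}, none of these linear parts lies in $R_M$. So by (a), the labels of a coherent ray on an orbit differ by at most $1$, and they agree if $i\notin J$.

Let $2\le i\le5$, and let $n_i\ge2$ be the coefficient of $\a_i$ in the highest root. If $0\in Z$, then $\o_i^\vee$ is $K$-dominant. If $2\in Z$, then $s_0\o_i^\vee$ is $K$-dominant. Both have label $\pm n_i$ at the node $0$ and label $0$ at the node $1$. If $Z=\{4\}$, then $s_2s_0\o_i^\vee$ is $K$-dominant. It has label $n_i-\delta_{i,2}$ at the node $2$ and label $0$ at one of the nodes $3,5$. All these rays are incoherent, so $I\subseteq\{1,6\}$.

The rays of types $1$ and $6$ are the coweights of squared length $4/3$, when coroots have squared length $2$. The two types are negatives of each other. Lengths can be computed on the three legs of the diagram, which span orthogonal systems of type $A_2$.

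If $Z$ contains an orbit of size $3$, take the labels $1,-1$ at two of its nodes and $0$ elsewhere. This ray and its negative are $K$-dominant and incoherent. If $Z=\{4\}$, a $K$-dominant coweight of squared length $4/3$ is fundamental on two legs and zero on the third. Its label at the node $4$ is integral only if one of the two labels $1$ is at an end node and the other at a middle node. This leaves two $\vs$-orbits, one of each type, and \S\ref{6.1} (a) applies.

\smallskip
Case (9). Write $V=\RR^8/\RR(1,\dots,1)$, with the labels along the chain $0,1,3,4,5,6,7$ given by $\xi_1-\xi_2,\dots,\xi_7-\xi_8$. The label at the node $2$ is $\frac12(\xi_5+\dots+\xi_8-\xi_1-\dots-\xi_4)$, and $\vs e_j=-e_{9-j}$. The coroots are the $e_j-e_{j'}$ and the sums of four distinct $e_j$. We have
\begin{align*}
\o_1^\vee&=(-1,1,0,0,0,0,0,0),&\o_2^\vee&=(-2,0,0,0,0,0,0,0),\\
\o_3^\vee&=(-2,1,1,0,0,0,0,0),&\o_4^\vee&=(-3,1,1,1,0,0,0,0),\\
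\o_5^\vee&=(-2,1,1,1,1,0,0,0),&\o_6^\vee&=(-1,1,1,1,1,1,0,0).
\end{align*}

By (a), the four sums $\xi_j+\xi_{9-j}$ of a coherent ray differ by at most $1$, and they agree if $i\notin J$. If $Z\ne\{2\}$, let $t\le4$ be the position in the chain of a node of $Z$; otherwise let $t=8$. Moving the first entry of $\o_i^\vee$ to position $t$ gives a $K$-dominant ray. It violates the condition on the sums if $2\le i\le6$, and also if $i=1$ and $t\le4$. So $I\subseteq\{1,7\}$, and $1\in I$ requires $Z=\{2\}$.

The rays of type $7$ are the $\pm(e_j+e_{j'})$. Let $Z=\{2\}$. The $K$-dominant ones are $e_1+e_2$ and $-e_7-e_8$, so \S\ref{6.1} (a) applies to them. The $K$-dominant rays of type $1$ are $e_1-e_8$ and $e_1+\dots+e_4$. They are $\vs$-fixed, hence coherent. Since $1\notin J$, only one ray of type $1$ is aligned with a given $v$. This gives the first alternative.

Let $Z\ne\{2\}$ and $I=\{7\}$. The rays with $j+j'\ne9$ are coherent. Indeed, they are obtained from $e_1+e_2$ by $\vs$ and by permutations commuting with $\vs$. The rays with $j+j'=9$ are incoherent and satisfy $\vs\xi=-\xi$. So they are $K$-dominant exactly when their labels on $K$ vanish. Each of them has nonzero labels on $\{0,7\}$ or on $\{3,5\}$, and $e_1+e_8$, respectively $e_4+e_5$, has no others. This gives the condition $Z\subseteq\{1,2,4,6\}$.

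We may then take $t\in\{2,4\}$. The rays $-e_t-e_8$ and $-e_{t-1}-e_t$ are $K$-dominant and have different labels at the node $2$. But the two rays of type $7$ aligned with a given $v$ form a $\vs$-orbit. So $s=1$, and Theorem \ref{C} is proved.

\begin{example}
Take type $\tilde A_4$ with $\s=\tau^2$. The only condition in \S\ref{2.2} (a) that can fail is the one for $i=3$. It says that the complement of $A_3$ is not a pair of neighbours. So $60$ of the $120$ chambers are balanced. For $\mu=\o_2^\vee$, all ten maximal elements of $\Adm(\mu)$ lie above a representative of $\nu$. For $\mu=\o_3^\vee$, exactly five of the ten do. In both cases $\nu\ne\mu$, so the $\mu$-ordinary locus is empty.

For the non-split form of $E_7$ and $\mu=\o_7^\vee$, exactly $48$ of the $56$ maximal elements lie above a representative of $\nu$.
\end{example}

\appendix

\section{The passage to $G(L)$}

\subsection{} Let $V$ be the reduced apartment of $G$ over $L$, with the alcove of $\cI$ and the associated reduced root system $R$. The Iwahori-Weyl group acts on $V$ through $\tW$. By \cite[\S2.1 and Appendix A]{HN1}, this identifies the posets $\Adm(\{\mu\})$ and $\Adm(\mu)$, and an admissible element $u$ represents $[b_{\max}]$ if and only if $\bar\nu_u=\nu$. The subsystem $R_M$ belongs to a minimal $F$-Levi subgroup.

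The largest class meeting $\cI w\cI$ is the largest class represented by an element $u\le w$; see \cite[Corollary 5.6]{Vi} and \cite[Proposition 2.1]{He2}. So for $w$ admissible, $\cI w\cI$ meets $[b_{\max}]$ if and only if $w\in\Adm^{\max}(\mu)$. Parts (1) and (2) of Theorem \ref{main} now follow from Theorem \ref{A}.

\subsection{} Let $K$ be the type of $\cK$. The double cosets $\cK t^\xi\cK$, indexed by the $W_K$-orbits in $W_0\mu$, are irreducible and open in $\cK\Adm(\{\mu\})\cK$, and their union is dense. All classes meeting this set are acceptable \cite[Theorem A]{He1}. By the semicontinuity of the Newton point \cite{RR}, its intersection with $[b_{\max}]$ is open. So $[b_{\max}]$ is dense if and only if it meets every $\cK t^\xi\cK$.

By \cite[Theorem 6.1]{HR}, each element of $\cK t^\xi\cK$ is $\s$-conjugate to an element of some $\cI w\cI$, where $w\in W_Kt^\xi W_K$ is minimal in $W_Kw$. This coset contains $t^{\xi'}$ for some $\xi'\in W_K\xi$, so $w\le t^{\xi'}$. Hence $[b_{\max}]$ meets $\cK t^\xi\cK$ if and only if $t^{\xi'}\in\Adm^{\max}(\mu)$ for some $\xi'\in W_K\xi$. Thus $[b_{\max}]$ is dense if and only if $(\mu,K)$ is dense in the sense of \S\ref{good}. Part (3) of Theorem \ref{main} follows from Theorems \ref{B} and \ref{C}.

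\end{document}
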